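\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The depth of a finite simple group of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth of a finite group is the least number of steps in which one can descend to the trivial subgroup through maximal subgroups. Burness, Liebeck and Shalev proved that alternating groups have bounded depth, and they bounded the depth of a simple group of Lie type in terms of its field. We show that in large rank the field is irrelevant. A simple classical group of dimension $n \geqs q^c$ over $\F_q$ has depth at most $120$, unless it is a linear or unitary group of odd dimension in characteristic $2$, and these families are genuine exceptions. We also prove a lower bound on the depth of every simple group of Lie type. It shows, for example, that in bounded rank the depth over $\F_{p^k}$, with $p$ odd and $k$ squarefree, is the number of prime factors of $k$, up to an additive constant.
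\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group. A chain of subgroups
\[
G = G_0 > G_1 > \cdots > G_t = 1
\]
is \emph{unrefinable} if no further subgroup can be inserted in it. The smallest $t$ for which there is such a chain is the \emph{depth} $\l(G)$. The study of this invariant for the (non-abelian) finite simple groups was begun by Burness, Liebeck and Shalev \cite{BLS1} and continued in \cite{BLS2}. They proved that
\begin{equation}\label{e:alt}
\l(A_n) \leqs 23
\end{equation}
for all $n$. Writing $\O(k)$ for the number of prime factors of $k$, with multiplicity, they also proved that a simple group $G$ of Lie type over $\F_{p^k}$ satisfies
\begin{equation}\label{e:bls}
\l(G) \leqs 3\O(k)+36,
\end{equation}
unless it is one of
\begin{equation}\label{e:exc}
{\rm L}_2(2^k), \qquad {}^2B_2(2^k), \qquad {\rm U}_n(2^k) \ \mbox{ ($n$ odd, $k$ even).}
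\end{equation}
In the other direction, they computed the depth of ${}^2B_2(2^k)$, and of ${\rm L}_2(p^k)$ when $p=2$ or $k$ is odd, and found that it grows with $\O(k)$. We know of no earlier lower bound of this kind for any other family.

These results suggest that a short chain in a group of Lie type must descend through subfield subgroups, spending a step on each prime factor of $k$. The aim of this paper is to decide when that is so. Our main theorem shows that in large rank it is completely false, and that the classical groups then behave like the alternating groups.

\begin{theorem}\label{t:1}
There is an absolute constant $c$ with the following property. If $G$ is a simple classical group of dimension $n \geqs q^c$ over $\F_q$, then either
\[
\l(G) \leqs 120,
\]
or $G = {\rm L}_n^{\e}(q)$ with $n$ odd and $q$ even.
\end{theorem}

In particular, over any finite field of odd order, all but finitely many simple groups of Lie type have depth at most $120$. We have not tried to optimize this number. The theorem has no analogue for simple algebraic groups in positive characteristic, whose depth with respect to connected subgroups tends to infinity with the rank \cite{BLS3}.

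The chains we construct use no subfield subgroups at all. They leave characteristic $p$ through a subgroup ${\rm SL}_2(r)$ or ${\rm L}_2(r)$, where the prime $r$ is chosen so that the traces of this subgroup generate $\F_q$. Allowing a few subfield steps first, we get bounded depth as soon as $n$ exceeds any fixed positive power of $q$.

\begin{corol}\label{c:2}
Let $G$ be a simple classical group of dimension $n \geqs 15$ over $\F_q$, other than ${\rm L}_n^{\e}(q)$ with $n$ odd and $q$ even. Then
\[
\l(G) \leqs 2\log_2\Big(2+\frac{\log q}{\log n}\Big)+c,
\]
where $c$ is an absolute constant.
\end{corol}

Our next result shows that both of the excluded families really are exceptions.

\begin{theorem}\label{t:3}
Let $k$ be odd and let $\e = \pm$. For all but $O_k(x^{3/4})$ of the primes $n \leqs x$, we have
\[
\O(k) \leqs \l({\rm L}_n^{\e}(2^k)) \leqs \O(k)+36.
\]
\end{theorem}

We now come to a lower bound that applies to all groups of Lie type. Let $E(k)$ be the largest exponent in the prime factorization of $k$, with $E(1)=1$. For $x \geqs 1$ set
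\[
\O(k;x) = \min\{\O(k/d) \,:\, d \mbox{ divides } k, \ d \leqs x\}.
\]
This is the number of prime factors that must be removed from $k$ to make it at most $x$, and it lies between $\O(k)-\log_2 x$ and $\O(k)$.

\begin{theorem}\label{t:4}
There is an absolute constant $c$ such that every simple group $G$ of Lie type of rank $\rho$ over $\F_{p^k}$ satisfies
\[
\l(G) \geqs \O(k;(2\rho)^c) - cE(k).
\]
\end{theorem}

In bounded rank this leads to an asymptotic formula.

\begin{corol}\label{c:5}
Let $G$ be a simple group of Lie type of rank $\rho$ over $\F_{p^k}$, not listed in \eqref{e:exc}. Then
\[
\l(G) = \O(k)+O_{\rho}(E(k)).
\]
\end{corol}

So in bounded rank, and for squarefree $k$, the depth is known up to an additive constant. By the Hardy--Ramanujan theorem, it also follows that for a fixed type and $p$ odd, the depth has normal order $\log\log k$. Some dependence on $E(k)$ is to be expected, since ${\rm L}_2(p^{k})$ with $k=2^a \geqs 4$ has depth $3$ whenever $(p^{k}+1)/2$ is prime \cite[Theorem 1]{BLS1}.

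Between the ranges covered by Theorem \ref{t:1} and Corollary \ref{c:5}, the depth depends on the characteristic. Our last theorem locates both extremes in every rank. It shows that \eqref{e:bls} cannot be replaced by a bound that is independent of $p$ and improves as the rank grows, and that Theorem \ref{t:4} is sharp apart from the value of $c$.

\begin{theorem}\label{t:6}
There is an absolute constant $c$ with the following property. Fix $k$ and a type $X$ of classical group of dimension $n \geqs 15$, and let $p$ range over the odd primes. Then
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $\O(k)-cE(k) \leqs \max_p \l(X(p^k)) \leqs \O(k)+cE(k)$;
\item[{\rm (ii)}] $\O(k;n^c)-cE(k) \leqs \min_p \l(X(p^k)) \leqs \O(k;n^{1/c})+cE(k)$.
\end{itemize}
\end{theorem}

We do not settle the conjecture in \cite{BLS1} that the depth of a simple group is at most logarithmic in its length. It concerns only the groups in \eqref{e:exc}, and it rests on open questions about Mersenne and Fermat numbers.

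Section \ref{s:prel} contains preliminary lemmas, and the results above are proved in Section \ref{s:proofs}. The proofs use the classification of finite simple groups. Our notation for simple groups and for the Aschbacher classes $\mathcal{C}_1, \ldots, \mathcal{C}_8$ and $\mathcal{S}$ follows \cite{KL}. Thus ${\rm L}_n^+(q) = {\rm L}_n(q)$ and ${\rm L}_n^-(q) = {\rm U}_n(q)$, and both are said to have dimension $n$ over $\F_q$. The \emph{rank} of a group of Lie type is that of the ambient algebraic group. The letter $c$ denotes a positive absolute constant, which may change from one occurrence to the next.

\section{Preliminaries}\label{s:prel}

For $H \leqs G$, let $\l(G,H)$ be the least length of an unrefinable chain from $G$ to $H$. We will freely use the inequalities $\l(G) \leqs \l(G,H)+\l(H)$ and
\[
\l(G/N) \leqs \l(G) \leqs \l(G/N)+\l(N),
\]
where $N$ is normal in $G$ (see \cite[Lemma 2.1]{BLS1}). Our first lemma generalizes an argument applied to ${\rm Sp}_2(p) \wr S_n$ in \cite{BLS1}.

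\begin{lem}\label{l:wr}
If $X$ is a finite group and $t \geqs 7$, then $\l(X \wr A_t) \leqs 3\l(X)+23$.
\end{lem}

\begin{proof}
By \eqref{e:alt}, it suffices to show that $\l(X \wr A_t, Y \wr A_t) \leqs 3$ when $Y$ is maximal in $X$. If $Y$ is not normal, then $X$ induces a primitive non-regular group on its cosets. The product action of $X \wr A_t$ is then primitive \cite[Lemma 2.7A]{DM}, so $Y \wr A_t$ is maximal. If $Y$ is normal, then it has prime index $\ell$. The intermediate subgroups now correspond to the $A_t$-submodules of the permutation module $\F_{\ell}^t$, which has composition length at most $3$.
\end{proof}

A \emph{subnormal section} of $G$ is a quotient of a subnormal subgroup. The inequality between depth and chief length in the next proof is well known (see \cite{Koh,SW}).

\begin{lem}\label{l:ab}
If $G$ has an abelian subnormal section of exponent $m$, then $\l(G) \geqs \O(m)$.
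\end{lem}

\begin{proof}
Let $1 = N_0 < \cdots < N_j = G$ be a chief series, let $M$ be a maximal subgroup, and take $i$ maximal with $N_i \leqs M$. Then $G/N_{i+1}$ is a quotient of $M/N_i$, so $M$ has chief length at least $j-1$. By induction, $\l(G) \geqs j$. The chief series induces a series of length $j$ on the given section. Each factor of this series is an abelian subnormal section of a chief factor, so it is trivial or of prime exponent. Hence $\O(m) \leqs j$.
\end{proof}

We need to know how a composition factor can disappear in a single step.

\begin{lem}\label{l:cf}
Let $M$ be a maximal subgroup of a finite group $G$, and let $T$ be a non-abelian simple group that is a composition factor of $G$ but not of $M$. Then one of the following holds:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $M$ has a subnormal section isomorphic to $B \cap T$, where $B$ is a core-free maximal subgroup of an almost simple group with socle $T$;
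\item[{\rm (ii)}] for some $j$, the group $T^j$ is a section of $G$ and $T$ is a section of $S_j$.
\end{itemize}
\end{lem}

\begin{proof}
After factoring out the core of $M$, we may assume that $G$ is primitive with point stabilizer $M$. If $N$ is a minimal normal subgroup, then $G/N$ is a quotient of $M$, so it has no composition factor $T$. Therefore $N = T_1 \times \cdots \times T_j$ with $T_i \cong T$, and $N$ is the only minimal normal subgroup. Since $T$ is not a composition factor of $M \cap N$, this subgroup is not a product of diagonal subgroups.

We now apply the O'Nan--Scott theorem \cite{LPS}. If $M \cap N \ne 1$, then $M \cap N \cong (B \cap T)^j$ with $B$ as in (i). Otherwise $G$ is a twisted wreath product, and $P = N_M(T_1)$ induces all the inner automorphisms of $T_1$. Let $K$ be the kernel of the action of $M$ on the $T_i$. Then $T$ is a composition factor of $P$ but not of $K$, so it is a composition factor of $P/K \leqs S_j$.
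\end{proof}

Let $\Phi_i$ be the $i$th cyclotomic polynomial. For $q = p^e$ with $p \in \{2,3\}$ and $e$ odd, we also consider the numbers
\begin{equation}\label{e:aur}
q \pm \sqrt{pq}+1, \qquad q^2+q+1 \pm (q+1)\sqrt{2q} \ \ (p=2),
\end{equation}
which are orders of cyclic tori in the Suzuki and Ree groups.

\begin{lem}\label{l:cyc}
Let $q=p^e$. Then $\O(\Phi_i(q)) \geqs \O(e')$, where $e'$ is the largest divisor of $e$ coprime to $2i$. Each number in \eqref{e:aur} satisfies the same bound, with $e'$ the largest divisor of $e$ coprime to $6$.
\end{lem}

\begin{proof}
Each of these numbers has the form $|N_{K/\Q}(\omega\alpha^e-1)|$, where $\omega \in K$ is a root of unity. For $\Phi_i(q)$ take $\alpha = p$, with $\omega$ of order $i$ and $K = \Q(\omega)$. For \eqref{e:aur} take $\alpha = 1+\sqrt{-1}$ or $\sqrt{-3}$, with $\omega^6=1$ and $K = \Q(\alpha,\omega)$.

Let $s$ be a prime divisor of $e'$. Write $\omega = \omega_0^s$ with $\omega_0 \in \langle \omega \rangle$, and put $\beta = \omega_0\alpha^{e/s}$ and $y = |\beta|$. Either $y \geqs 2$ and $s \geqs 3$, or $y \geqs \sqrt{2}$ and $s \geqs 5$. So every conjugate of the algebraic integer $(\beta^s-1)/(\beta-1)$ has modulus at least $(y^s-1)/(y+1)>1$. Thus $|N_{K/\Q}(\beta-1)|$ is a proper divisor of the given number, and we can repeat the argument with $e/s$ in place of $e$.
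\end{proof}

Next we collect some facts from representation theory. An absolutely irreducible module for a finite group in characteristic $p$ can be written over its \emph{trace field}, which is the field generated by the traces of the group elements. If this field has degree $f$ over $\F_p$, then the module has exactly $f$ non-isomorphic Frobenius twists.

Call a simple group \emph{small} if it is sporadic, or ${}^2F_4(2)'$, or one of the exceptions in \cite[Tables 5.1.D and 5.3.A]{KL}. There are finitely many small groups, and no prime greater than $71$ divides any of their orders.

\begin{lem}\label{l:rep}
Let $S$ be a quasisimple group such that $T=S/Z(S)$ is not small. Let $V$ be a nontrivial irreducible $\overline{\F}_pS$-module whose trace field has degree $f$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $T$ is alternating, then $f \leqs 2$.
\item[{\rm (ii)}] If $T$ is of Lie type over $\F_{p^e}$, then $f$ divides $6e$. If moreover $T$ is classical of dimension $d>16$, then either $V$ is the natural module, up to an automorphism, or $\dim V \geqs d(d-1)/2-2$.
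\item[{\rm (iii)}] Let $T$ be of Lie type of rank $\rho$ over $\F_r$, with $r$ coprime to $p$. Then $S$ has at most $28r^{\rho}$ conjugacy classes and $\dim V \geqs (r-1)/2$. If $r$ is odd and $T \ne {\rm L}_2(r)$, then $\dim V \geqs r(r-1)/2$. If $T$ is classical, then $\dim V \geqs r^{\rho}/3$.
\item[{\rm (iv)}] If $r$ is odd and $\rho \geqs 20$ in {\rm (iii)}, then either $\dim V \geqs r^{3\rho/2}$, or $\dim V$ is one of at most three numbers determined by $T$.
\end{itemize}
\end{lem}

\begin{proof}
By the work of Frobenius and Schur, the ordinary characters of $2.A_d$ take their values in a compositum of quadratic fields. Hence so do the Brauer characters, which gives (i). For (ii), see \cite[Propositions 5.4.4 and 5.4.11]{KL}. Part (iii) combines \cite[Theorem 1.1]{FG} with the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL}. These bounds also give (iv) for orthogonal groups. For the other classical groups, the modules of dimension less than $r^{3\rho/2}$ are Weil modules, by \cite{GT} and \cite{GMST}.
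\end{proof}

Our final lemma deals with maximal subgroups of bounded order.

\begin{lem}\label{l:bd}
Let $A$ be almost simple, with socle $T$ of Lie type of rank $\rho$ over $\F_{p^e}$. If $A$ has a core-free maximal subgroup $B$, then $\O(e)$ is bounded in terms of $\rho$ and $|B|$.
\end{lem}

\begin{proof}
Here \emph{bounded} means bounded in terms of $\rho$ and $|B|$. Suppose that $\O(e)$ is large, so $e/s$ is large for every prime divisor $s$ of $e$. The centralizer in $T$ of an automorphism $\alpha$ of prime order contains a maximal torus, a subgroup of order $p^e$, or a subfield subgroup over some $\F_{p^{e/s}}$ (see \cite[Chapter 4]{GLS}). So we may assume that $|C_T(\alpha)|>|B|$ for every such $\alpha$. If $\alpha$ centralized $B$, then maximality would give $B = C_A(\alpha)$, which is impossible. Therefore $C_{{\rm Aut}(T)}(B)=1$, and $N_{{\rm Aut}(T)}(B)$ has bounded order.

The group ${\rm Out}(T)$ has order at least $e$, and it has a normal subgroup of bounded order with cyclic quotient. Since $|A/T| \leqs |B|$, the normalizer of $A$ has bounded index in ${\rm Aut}(T)$. The conjugates of $B$ under this normalizer therefore form at least $e/C$ classes of maximal subgroups of $A$, where $C$ is bounded. By \cite[Theorem 1.2]{LMS}, the number of classes of maximal subgroups of $A$ of order $|B|$ is bounded. Hence $e$ is bounded.
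\end{proof}

\section{Proofs}\label{s:proofs}

For classical groups of dimension at least $13$, the structure of the geometric subgroups is given in \cite[Chapter 4]{KL}, and their maximality is decided by \cite[Tables 3.5.A--I]{KL}. We use this information without further reference. Let $\nu_2$ denote the $2$-adic valuation.

\begin{lem}\label{l:red}
Let $G$ be a simple classical group of dimension $n \geqs 15$ over $\F_q$, where $q=p^k$, other than ${\rm L}_n^{\e}(q)$ with $n$ odd and $q$ even. Then for some $n_0$ with $n-2 \leqs n_0 \leqs n$, the group $G$ has a subgroup $Y(q) = {\rm PSp}_{n_0}(q)$, or $Y(q) = \O_{n_0}(q)$ with $n_0q$ odd, such that
\[
\l(G) \leqs 2+\O(k/d)+\nu_2(k/d)+\l(Y(p^d))
\]
for every divisor $d$ of $k$.
\end{lem}

\begin{proof}
If $G$ is symplectic, or orthogonal of odd dimension, take $Y(q)=G$. Otherwise $G$ has a maximal subgroup containing the following group $Y(q)$ with index at most $2$.
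\[
\begin{array}{lll} \hline
G & \mbox{Conditions} & Y(q) \\ \hline
{\rm L}_n^{\e}(q) & n \mbox{ even} & {\rm PSp}_n(q) \\
{\rm L}_n^{\e}(q) & nq \mbox{ odd} & \O_n(q) \\
{\rm P\O}_n^{\pm}(q) & q \mbox{ odd} & \O_{n-1}(q) \\
\O_n^{\pm}(q) & q \mbox{ even} & {\rm Sp}_{n-2}(q) \\ \hline
\end{array}
\]
For a prime $s$, the group $Y(q_0^s)$ has a maximal subgroup $Y(q_0)$, except when $s=2$ and $p$ is odd, in which case it has a maximal subgroup $Y(q_0).2$. The result follows.
\end{proof}

\subsection{Proofs of Theorem \ref{t:1} and Corollary \ref{c:2}}

Let $q = p^k$ with $k \geqs 3$. We say that a positive integer $m$ is \emph{admissible} for $q$ if the following conditions hold:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] $k$ is the least positive integer $i$ with $p^i \equiv \pm 1 \pmod{m}$;
\item[(b)] $4$ divides $m$ if $p$ is odd.
\end{itemize}
Condition (a) says that $\F_q = \F_p(\zeta+\zeta^{-1})$, where $\zeta \in \overline{\F}_p$ has order $m$. At least one of $q-1$ and $q+1$ is admissible for $q$.

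For a symplectic or orthogonal space $V$, we write $I(V)$ for the isometry group. It is a familiar phenomenon that cross-characteristic representations usually give maximal subgroups (see \cite{Sei}). We include a proof in the case that we need.

\begin{prop}\label{p:seed}
Let $m$ be admissible for $q$, and let $r>1000$ be a prime with $r \equiv -1 \pmod{m}$. Then there is a non-degenerate space $V$ of dimension $r-1$ over $\F_q$ such that
\[
\l(I(V)') \leqs 8.
\]
It is orthogonal if $p$ is odd and $(r+1)/m$ is even, and it is symplectic otherwise.
\end{prop}

\begin{proof}
Since $k \geqs 3$, we have $m>2$ and $r \ne p$. Let $C<{\rm SL}_2(r)$ be a cyclic torus of order $r+1$, and let $\theta$ be a linear character of $C$ of order $m$. The associated cuspidal character $\chi$ is real and has degree $r-1$. It takes the value $-\theta(x)-\theta(x)^{-1}$ on the conjugates of a non-central element $x \in C$, and its other values are integers.

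The order of $\theta$ is greater than $2$ and coprime to $p$, so $\chi$ remains irreducible modulo $p$ (see \cite[Chapter 9]{Bon}). By (a), the reduction has trace field $\F_q$. We obtain an absolutely irreducible self-dual module $V$ of dimension $r-1$ over $\F_q$. Let $H$ be the image of ${\rm SL}_2(r)$ in ${\rm GL}(V)$.

If $p=2$, then the invariant bilinear form on $V$ is alternating, by Fong's lemma, and $H = {\rm L}_2(r)$. Suppose $p$ is odd, and consider the invariant form in characteristic zero. Each of $\theta$ and $\theta^{-1}$ occurs exactly once in $\chi|_C$. Let $v$ span the $\theta$-eigenspace, and let $w$ be an element inverting $C$, so $w^2=-1$. Then
\[
0 \ne (v,wv) = (wv,w^2v) = \theta(-1)(wv,v).
\]
Hence the form is symmetric or alternating according as $\theta(-1) = (-1)^{(r+1)/m}$ is $1$ or $-1$, and the same is true after reduction modulo $p$. So $V$ has the stated type. Since $H$ is perfect, it lies in $X = I(V)'$.

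We now determine the subgroups $M$ with $H \leqs M \leqs X$. Observe that $H$ has no proper subgroup of index less than $r$. By Lemma \ref{l:rep}(iii), it also has no nontrivial projective representation of degree less than $(r-1)/2$ in any characteristic other than $r$. It follows that $H$ lies in no subgroup of ${\rm GL}(V)$ belonging to $\mathcal{C}_2$, $\mathcal{C}_4$, $\mathcal{C}_6$ or $\mathcal{C}_7$. Being perfect and absolutely irreducible, with trace field $\F_q$, it lies in no member of $\mathcal{C}_1$, $\mathcal{C}_3$ or $\mathcal{C}_5$. By Aschbacher's theorem \cite{Asch}, the last term $S$ of the derived series of $M$ is quasisimple.

The group $S$ contains $H$, so it is absolutely irreducible with trace field $\F_q$. Put $T=S/Z(S)$. Then $T$ is not small, since $r$ divides $|T|$, and it is not alternating, by Lemma \ref{l:rep}(i). So $T$ is of Lie type, in characteristic $\ell$ say.

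If $\ell = r$, then Lemma \ref{l:rep}(iii) forces $T = {\rm L}_2(r)$, so $S=H$. Now assume $\ell \ne r$. Every nontrivial projective representation of $T$ in characteristic $\ell$ has degree at least $(r-1)/2 \geqs 500$. So $T$ is classical, of dimension $d \geqs 500$, and $\dim V \leqs 2d$. Parts (iii) and (ii) of Lemma \ref{l:rep} show that $\ell=p$ and that $V$ is the natural module for $S$, up to an automorphism. As $V$ is self-dual with trace field $\F_q$, either $S = X$, or $p=2$ and $S$ is the derived group of $O(V,Q)$ for a quadratic form $Q$ polarizing to the given form. There is at most one such $Q$ fixed by $H$, because the difference of two of them is the square of an $H$-invariant linear functional.

We have shown that, apart from $X$, and the groups $O(V,Q)$ and $O(V,Q)'$ when $p=2$, every subgroup of $X$ containing $H$ lies in $N_X(H)$. Now $C_X(H) \leqs \{\pm 1\}$ and $|{\rm Out}(H)|=2$. So $|N_X(H):H|$ divides $4$, and it divides $2$ if $p=2$. Therefore $\l(X,H) \leqs 3$ if $p$ is odd, and $\l(X,H) \leqs 4$ if $p=2$. Finally, $\l({\rm L}_2(r)) \leqs 4$ by \cite[Lemma 3.1]{BLS1}, so $\l({\rm SL}_2(r)) \leqs 5$. In each case $\l(X) \leqs 8$.
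\end{proof}

Two spaces of this kind are enough to handle all large dimensions.

\begin{prop}\label{p:main}
There is an absolute constant $c$ such that the following holds. Let $Y(q)$ be ${\rm PSp}_n(q)$, or $\O_n(q)$ with $nq$ odd. If $m$ is admissible for $q$ and $n \geqs m^c$, then $\l(Y(q)) \leqs 115$.
\end{prop}

\begin{proof}
Put $u = 1009m$ if $p$ is odd, and $u = 4 \cdot 1009m$ if $p=2$. In both cases $4$ divides $u$. Let $a = u-1$ if $p$ is odd and $Y(q)$ is symplectic, and let $a=2u-1$ otherwise. Then $a$ is coprime to $2u$. For every prime $r \equiv a \pmod{2u}$, Proposition \ref{p:seed} gives a space of dimension $r-1$, which is symplectic if and only if $Y(q)$ is.

Let $r_1$ be the least such prime. The number $(r_1-1)/2$ is coprime to $2u$, so we can define $r_2$ to be the least prime with
\[
r_2 \equiv a \pmod{2u}, \qquad r_2 \equiv -1 \pmod{(r_1-1)/2}.
\]
Let $V_1,V_2$ be the corresponding spaces and set $m_i = r_i-1$, so that $\gcd(m_1,m_2)=2$. Linnik's theorem \cite{Lin} states that the least prime in a reduced residue class modulo $w \geqs 2$ is at most $w^L$, for an absolute constant $L$. Hence $2m_1m_2+1<m^c$ for a suitable $c$.

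Let $n'$ be the even member of $\{n-1,n\}$, so $n'>2m_1m_2$. Choose $t_1$ with $7 \leqs t_1<7+m_2/2$ and $m_1t_1 \equiv n' \pmod{m_2}$. Then
\[
n' = m_1t_1+m_2t_2, \qquad m_1t_1<m_2t_2, \qquad t_2 \geqs 7.
\]
Let $W_i$ be the orthogonal sum of $t_i$ copies of $V_i$, and put $W = W_1 \perp W_2$ and $X_i = I(V_i)'$.

The stabilizer $K_i$ in $I(W_i)'$ of the decomposition of $W_i$ is a maximal subgroup, and
\[
X_i \wr A_{t_i} \leqs K_i \leqs I(V_i) \wr S_{t_i}.
\]
The group $I(V_i)/X_i$ is elementary abelian of order at most $4$, so the $A_{t_i}$-module $(I(V_i)/X_i)^{t_i}$ has composition length at most $6$. Passing first to $K_i \cap (I(V_i) \wr A_{t_i})$, we get $\l(K_i, X_i \wr A_{t_i}) \leqs 7$. Lemma \ref{l:wr} and Proposition \ref{p:seed} now yield
\[
\l(I(W_i)') \leqs 1+7+3 \cdot 8+23 = 55.
\]

The stabilizer of $W_1$ in $I(W)'$ is maximal, and it contains $I(W_1)' \times I(W_2)'$ with index dividing $4$. Thus $\l(I(W)') \leqs 113$, which completes the proof in the symplectic case. In the orthogonal case, $I(W)' = \O_{n-1}^{\e}(q)$ for some sign $\e$. For each sign, $\O_n(q)$ has a maximal subgroup $\O_{n-1}^{\e}(q).2$, so $\l(\O_n(q)) \leqs 115$.
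\end{proof}

Take $m = q \pm 1$ if $k \geqs 3$, and use \eqref{e:bls} if $k \leqs 2$. We see that for every $q$, a group $Y(q)$ of dimension at least $q^c$ has depth at most $115$. Theorem \ref{t:1} now follows from Lemma \ref{l:red} with $d=k$.

For Corollary \ref{c:2}, keep this value of $c$ and the notation of Lemma \ref{l:red}. Remove prime factors from $k$ one at a time, stopping at the first divisor $d$ for which $d=1$ or $n_0 \geqs p^{cd}$. Then $\l(Y(p^d)) \leqs 115$, so $\l(G) \leqs 2j+117$, where $j = \O(k/d)$. If $j \geqs 1$, then the divisor preceding $d$ was at most $k/2^{j-1}$, so $2^{j-1}<c\log q/\log n_0$. The corollary follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:3}}

Fix an odd integer $k$ and put $Q = 2^{2k}$. Call an odd prime $n$ \emph{special} if some quasisimple group $S$ has an absolutely irreducible module $V$ of dimension $n$ in characteristic $2$ with the following properties:
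\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] the trace field of $V$ lies in $\F_Q$ and has degree at least $3$;
\item[(b)] $V$ is not, up to an automorphism, the natural module of a linear or unitary group in characteristic $2$.
\end{itemize}

\begin{lem}\label{l:special}
The number of special primes $n \leqs x$ is $O_k(x^{3/4})$.
\end{lem}

\begin{proof}
Put $T=S/Z(S)$. Small groups $T$ account for finitely many $n$, and the remaining alternating groups are excluded by Lemma \ref{l:rep}(i). So we may assume that $S$ is the fixed point group of a Steinberg endomorphism of a simply connected simple algebraic group $\mathbf{G}$. Let $T$ have rank $\rho$ over $\F_r$.

\vspace{2mm}
\noindent \emph{Case 1. $r$ is even.}
\vspace{2mm}

Since $n$ is prime, Steinberg's tensor product theorem shows that $n$ is the dimension of a restricted irreducible $\mathbf{G}$-module. Since $n$ is odd, Fong's lemma shows that this module is not self-dual. So $\mathbf{G}$ has type $A_{\rho}$, $D_{\rho}$ or $E_6$. Type $E_6$ contributes finitely many $n$. In type $D_{\rho}$, the highest weight involves exactly one of the two spin weights, with coefficient $1$. All the weights then have non-integral standard coordinates, so a change of two signs permutes them without fixed points. This would make $n$ even.

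In type $A_{N-1}$, the restricted weights correspond to the subsets of $\{1, \ldots, N-1\}$, and so to the compositions $N = a_0+\cdots+a_j$. The Weyl group orbit of the weight has size $D = N!/\prod_i a_i!$, and $D \leqs n \leqs x$. Let $b$ be the sum of all the parts except one largest part. Then
\[
D \geqs (j+1)! \quad \mbox{and} \quad D \geqs 2^b.
\]
For the second inequality, add the parts in decreasing order and use $\binom{y+z}{z} \geqs 2^z$ for $z \leqs y$. Hence $j = o(\log x)$ and $b \leqs \log_2 x$. For given $N$ and $j$, the number of possible compositions is therefore at most
\[
(j+1)\binom{\lfloor \log_2 x \rfloor}{j} = x^{o(1)}.
\]
By (b) and Lemma \ref{l:rep}(ii) we have $N = O(\sqrt{x})$. So this case gives at most $x^{1/2+o(1)}$ values of $n$.

\vspace{2mm}
\noindent \emph{Case 2. $r$ is odd and $\rho<20$.}
\vspace{2mm}

In characteristic $2$, the nontrivial irreducible modules of ${\rm L}_2(r)$ have dimension $r \pm 1$, apart from two modules of dimension $(r-1)/2$ (see \cite[Chapter 9]{Bon}). These two are permuted by Frobenius twists, so they do not satisfy (a). Thus $T \ne {\rm L}_2(r)$, and Lemma \ref{l:rep}(iii) leaves $O(\sqrt{x})$ possibilities for $T$.

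We claim that each of these groups has $O_k(1)$ modules satisfying (a). By Brauer's permutation lemma, it suffices to bound the number of classes of elements $g \in S$ of odd order that are conjugate to $g^Q$. Let $s$ be the semisimple part of such an element, and place it in a maximal torus of $\mathbf{G}$. Then $s^Q$ is conjugate to $s$ under the Weyl group $\mathbf{W}$, so the order of $s$ divides $Q^{|\mathbf{W}|}-1$. This leaves $O_k(1)$ classes of $\mathbf{G}$ for $s$. The number of unipotent classes in $C_{\mathbf{G}}(s)$ and the number of components of $C_{\mathbf{G}}(g)$ are bounded in terms of $\rho$. The claim now follows from the Lang--Steinberg theorem.

\vspace{2mm}
\noindent \emph{Case 3. $r$ is odd and $\rho \geqs 20$.}
\vspace{2mm}

Here $r^{\rho} \leqs 3x$, so there are $O(x^{1/20}\log x)$ possibilities for $T$. By parts (iii) and (iv) of Lemma \ref{l:rep}, each of them gives at most $3+28x^{2/3}$ values of $n$. Since $\frac{2}{3}+\frac{1}{20}<\frac{3}{4}$, the proof is complete.
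\end{proof}

Let $n>\max\{2^k+1,12\}$ be a prime that is not special. We prove by induction that $\l({\rm L}_n^{\e}(2^e)) \geqs \O(e)$ for every divisor $e$ of $k$. We may assume $e \geqs 3$. Put $q=2^e$. Since $n$ does not divide $q-\e$, we have ${\rm L}_n^{\e}(q) = {\rm SL}_n^{\e}(q)$. Let $M$ be a maximal subgroup of this group.

Suppose $M \in \mathcal{S}$. Then its socle acts with trace field $\F_q$ if $\e=+$, and $\F_{q^2}$ if $\e=-$. As $e$ is odd, a linear or unitary group whose natural module has dimension $n$ and this trace field cannot be a proper subgroup of ${\rm L}_n^{\e}(q)$. So (a) and (b) hold, contrary to the choice of $n$.

Hence $M$ is geometric. Since $n$ is an odd prime not dividing $q-\e$, and $q$ is an odd power of $2$, the subgroup $M$ belongs to $\mathcal{C}_1$, $\mathcal{C}_2$, $\mathcal{C}_3$ or $\mathcal{C}_5$. In the first two cases $M$ has a cyclic subnormal section of order $q-\e$, and in the third it has one of order $\Phi_n(q)$ or $\Phi_{2n}(q)$. Since $e$ is coprime to $2n$, Lemmas \ref{l:ab} and \ref{l:cyc} give $\l(M) \geqs \O(e)$. In the last case $M = {\rm L}_n^{\e}(2^{e/s})$ for a prime $s$, and $\l(M) \geqs \O(e)-1$ by induction. This proves the lower bound.

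The subfield subgroups just mentioned are maximal, so $\l({\rm L}_n^{\e}(2^k)) \leqs \O(k)+\l({\rm L}_n^{\e}(2))$. The upper bound follows from \eqref{e:bls}. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:4}}

Fix the prime $p$. For $n \geqs 248$, let $\mathcal{L}_n$ be the set of simple groups of Lie type in characteristic $p$ that are exceptional, or classical of dimension at most $n$. The next result says that a maximal subgroup of such a group retains almost all of the field, or contains a torus whose exponent has many prime factors, unless the field has small degree.

\begin{prop}\label{p:max}
There is an absolute constant $c$, and for each $n \geqs 248$ a multiple $N(n)$ of $(2n)!$ independent of $p$, with the following property. Let $T \in \mathcal{L}_n$ be defined over $\F_q$, where $q=p^e$. Let $B$ be a core-free maximal subgroup of an almost simple group with socle $T$, and put $R = B \cap T$. Then one of the following holds:
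\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $R$ has a composition factor in $\mathcal{L}_n$ defined over $\F_{p^f}$, where $e$ divides $6sf$ for some prime $s$;
\item[{\rm (ii)}] $R$ has an abelian subnormal section of exponent $m$ with $\O(m) \geqs \O(e')-c$, where $e'$ is the largest divisor of $e$ coprime to $30s$, for some prime $s$;
\item[{\rm (iii)}] $e \leqs n^c$ and $p \not\equiv 1 \pmod{N(n)}$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $\O(e)$ exceeds any given absolute constant, since otherwise (ii) holds with $m=1$. In particular, the groups of Lie type over $\F_q$ and over its maximal subfields are not soluble.

\vspace{2mm}
\noindent \emph{Case 1. $T$ is classical.}
\vspace{2mm}

Let $d \leqs n$ be the dimension. We postpone the cases in which $B$ involves a graph automorphism of ${\rm Sp}_4(q)$ or a triality of ${\rm P\O}_8^+(q)$. By \cite{Asch}, the subgroup $B$ is geometric or lies in $\mathcal{S}$.

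Suppose $B$ is geometric. The type $O_1(q) \wr S_d$ requires $e=1$, so it does not occur. By \cite[Chapter 4]{KL}, the group $R$ has a classical composition factor of dimension at most $d$, defined over an extension or a maximal subfield of $\F_q$, except in the following cases:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] $R$ is a Borel subgroup of ${\rm L}_2(q)$ or ${\rm L}_3^{\e}(q)$;
\item[(b)] $B$ has type ${\rm GL}_1^{\e}(q) \wr S_d$ or $O_2^{\pm}(q) \wr S_{d/2}$;
\item[(c)] $B$ has type ${\rm GL}_1^{\e}(q^d)$, with $d$ prime;
\item[(d)] $B \in \mathcal{C}_6$.
\end{itemize}
Outside these cases, (i) holds. In (a)--(c), the group $R$ has an abelian normal section of exponent divisible by $\Phi_i(q)/z$, where $z$ is a divisor of $\Phi_i(q)$ with $\O(z) \leqs 2$. Here $i \leqs 2$ in (a) and (b), and $i \in \{d,2d\}$ in (c). Lemma \ref{l:cyc} then gives (ii). In (d), the field of the natural module is generated by a root of unity of order at most $\max\{d,4\}$. Since $e>1$, we get (iii).

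Now suppose $B \in \mathcal{S}$, with socle $S$. A covering group $\hat{S}$ of $S$ is absolutely irreducible on the natural module, with trace field of degree $e$ or $2e$. This degree is at most the number of conjugacy classes of $\hat{S}$. As $e$ is large, $S$ is not small, and it is not alternating by Lemma \ref{l:rep}(i). If $S$ is of Lie type in characteristic $p$, then Lemma \ref{l:rep}(ii) gives (i).

Otherwise $S$ has rank $\rho$ over a field $\F_r$ of another characteristic. By Lemma \ref{l:rep}(iii) we have $e \leqs 28r^{\rho} \leqs n^c$. For given $n$ there are only finitely many such groups $\hat{S}$, whatever $p$ is, and we take $N(n)$ to be divisible by all of their orders. If $p \equiv 1 \pmod{N(n)}$, then the trace field would be $\F_p$. So (iii) holds.

\vspace{2mm}
\noindent \emph{Case 2. The remaining groups.}
\vspace{2mm}

For $T$ exceptional, the work of Liebeck and Seitz (see \cite{LS1} and \cite[Theorem 8]{LS2}) shows that one of the following holds:
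\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] $|B|$ is bounded by an absolute constant;
\item[(b)] $B$ is a subgroup of the same type as $T$, possibly twisted, over $\F_q$ or a maximal subfield;
\item[(c)] $B$ is the normalizer of the fixed point group of a parabolic subgroup, or of a connected reductive subgroup of positive dimension, in the ambient algebraic group.
\end{itemize}
The same description holds in the two postponed cases, by \cite[Tables 8.14 and 8.50]{BHR}.

Lemma \ref{l:bd} excludes (a). In (b) we have (i). In (c), if the algebraic subgroup is not soluble, then $R$ has a composition factor in $\mathcal{L}_n$ over an extension of $\F_q$, and again (i) holds. Otherwise $R$ is a Borel subgroup or the normalizer of a maximal torus. The tori that occur are listed in \cite[Table 5.2]{LSS} and in the tables of \cite{BHR} just cited. In every case, $R$ has an abelian normal section of exponent divisible by $h/z$, where $z$ is a bounded divisor of $h$, and $h$ is either $\Phi_i(q)$ with $i$ dividing $60$, or one of the numbers \eqref{e:aur}. Lemma \ref{l:cyc} gives (ii).
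\end{proof}

Now let $G$ be as in Theorem \ref{t:4}. Choose the least $n \geqs 248$ with $G \in \mathcal{L}_n$. Then $n \leqs (2\rho)^8$, and $G$ embeds in ${\rm PGL}_n(\overline{\F}_p)$. Let $k^*$ be the largest divisor of $k$ coprime to $30$, so that $\O(k^*) \geqs \O(k)-3E(k)$.

Take an unrefinable chain $G = G_0 > \cdots > G_t = 1$. For as long as possible, we choose composition factors $T_i \in \mathcal{L}_n$ of $G_i$, defined over fields $\F_{p^{e_i}}$, such that
\begin{equation}\label{e:inv}
\O(d_i) \geqs \O(k^*)-i, \qquad \mbox{where } d_i = \gcd(e_i,k^*).
\end{equation}
We start with $T_0 = G$. If $T_i$ is a composition factor of $G_{i+1}$, we take $T_{i+1}=T_i$. If not, we apply Lemma \ref{l:cf}.

Suppose part (ii) of that lemma holds. Let $\ell \ne p$ be a prime divisor of $|T_i|$. The elementary abelian group of order $\ell^j$ is a section of $G$, so it is a quotient of a finite $\ell$-subgroup of ${\rm SL}_n(\overline{\F}_p)$. This subgroup is completely reducible, so it can be generated by at most $3n/2$ elements \cite{KR}. Thus $j \leqs 3n/2$, and every prime divisor of $|T_i|$ is at most $3n/2$. In particular, $p$ divides $N(n)$. Also, if $e_i>6$, then a Zsigmondy prime divisor of $p^{e_i}-1$ divides $|T_i|$ and exceeds $e_i$. Hence $e_i \leqs 3n/2$, and conclusion (iii) of Proposition \ref{p:max} holds for $e_i$.

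If part (i) of Lemma \ref{l:cf} holds, then Proposition \ref{p:max} applies to a subnormal section $R$ of $G_{i+1}$. When it gives conclusion (i), we take $T_{i+1}$ to be the composition factor it provides. As $k^*$ is coprime to $6$, the number $d_i$ then divides $sd_{i+1}$, so \eqref{e:inv} is preserved.

Since $G_t=1$, the process must stop, and it can only do so at an index $i$ for which conclusion (ii) or (iii) of Proposition \ref{p:max} holds. In case (ii), Lemma \ref{l:ab} gives
\[
t-i-1 \geqs \l(G_{i+1}) \geqs \O(d_i)-E(k)-c,
\]
because the prime $s$ divides $d_i$ at most $E(k)$ times. By \eqref{e:inv}, it follows that $t \geqs \O(k)-4E(k)-c$. In case (iii), $d_i$ is a divisor of $k$ with $d_i \leqs n^c$, and \eqref{e:inv} gives
\[
t \geqs i \geqs \O(k/d_i)-3E(k) \geqs \O(k;n^c)-3E(k).
\]
Either bound implies the theorem. \hfill$\Box$

\vspace{2mm}

Case (iii) cannot arise when $p \equiv 1 \pmod{N(n)}$, so the proof also shows that
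\begin{equation}\label{e:max}
\l(G) \geqs \O(k)-cE(k) \quad \mbox{if } p \equiv 1 \pmod{N(n)}.
\end{equation}

\subsection{Proof of Corollary \ref{c:5}}

Theorem \ref{t:4} gives $\l(G) \geqs \O(k)-c\log_2(2\rho)-cE(k)$.

For the upper bound, write $G = X(p^k)$. Let $k_0$ be the largest divisor of $k$ all of whose prime factors divide $6(\rho+1)$, so $\O(k_0) = O_{\rho}(E(k))$. If $k_0=k$, put $k_1=k$. Otherwise let $k_1$ be the product of $k_0$ and one prime factor of $k/k_0$.

Suppose $k_1$ divides $d$ and $ds$ divides $k$, with $s$ prime. Then $s$ is coprime to $6$ and to the order of the fundamental group of the root system. By \cite[Theorem 1]{BGL}, the simple group $X(p^d)$ is therefore maximal in $X(p^{ds})$. The group $X(p^{k_1})$ is not listed in \eqref{e:exc}, so \eqref{e:bls} yields
\[
\l(G) \leqs \O(k/k_1)+3\O(k_1)+36 \leqs \O(k)+2\O(k_0)+38,
\]
as required. \hfill$\Box$

\subsection{Proof of Theorem \ref{t:6}}

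By Lemma \ref{l:red} with $d=1$, together with \eqref{e:bls}, we have $\l(X(p^k)) \leqs \O(k)+\nu_2(k)+38$ for every odd prime $p$. This is the upper bound in (i). The lower bound in (i) follows from \eqref{e:max} and Dirichlet's theorem, and the lower bound in (ii) is given by Theorem \ref{t:4}.

It remains to prove the upper bound in (ii). Let $d \leqs n^{1/c}$ be a divisor of $k$, and let $Y$ be as in Lemma \ref{l:red}. By that lemma, it suffices to find an odd prime $p$ with $\l(Y(p^d)) \leqs 115$. If $d \leqs 2$, then any $p$ will do, by \eqref{e:bls}.

Assume $d \geqs 3$. By Linnik's theorem, there is a prime $\ell \equiv 1 \pmod{d}$ with $\ell \leqs d^L$. By Dirichlet's theorem, there is a prime $p \equiv 1 \pmod{4}$ that has order $d$ modulo $\ell$. No power of $p$ is congruent to $-1$ modulo $4\ell$, so $4\ell$ is admissible for $p^d$. If $c$ is large enough, then Proposition \ref{p:main} applies with $m=4\ell$, and the result follows. \hfill$\Box$

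\vspace{3mm}

We close with a question about the range of Theorem \ref{t:1}. Let $q=3^k$, where $k$ is the product of the first $j$ primes. Then $\O(k;\sqrt{k})$ tends to infinity with $j$. So Theorem \ref{t:4} shows that for some $\delta>0$, the classical groups of dimension at most $(\log q)^{\delta}$ over these fields have depth tending to infinity. The hypothesis $n \geqs q^c$ therefore cannot be weakened beyond a power of $\log q$. On the other hand, the proof of Theorem \ref{t:6} provides, for every $k$, infinitely many primes $p$ for which $n \geqs k^c$ is enough. We do not know whether $n \geqs (\log q)^c$ suffices for all $q$.

\end{document}
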